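\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\hT}{\widehat T}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}

\title{Polar curves and the de Jong--Debarre conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\PP^n_\CC$ be a smooth hypersurface of degree $d$.
We give a short proof of Yu's theorem that the Fano scheme of lines
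on $X$ has pure dimension $2n-d-3$ for $d\le n$, and dimension at most
$n-3$ for $d>n$. The proof computes the degree of a Gauss map on a
single curve, cut out by polars of $X$, and uses no intersection theory
beyond that of a ruled surface. It recovers Yu's bound in terms of the
swept variety, and it also proves the conjectures of
Landsberg--Tommasi on singular hypersurfaces.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
We work over $\CC$. Varieties are reduced and irreducible, and a curve
is a projective variety of dimension one. Fix $n\ge3$ and $d\ge2$.
Let $X\subset\PP^n$ be the hypersurface defined by a nonzero form $F$
of degree $d$, and let $\Sing X$ be the common zero set of the partial
derivatives of $F$. A line must satisfy $d+1$ conditions to lie on $X$,
so the Fano scheme of lines $F_1(X)\subset\Gr(2,n+1)$ has expected
dimension $2n-d-3$. The following two problems were posed about its
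actual dimension.

\begin{conj}[de Jong--Debarre {\cite{Debarre03}}]\label{conj:DJD}
For smooth $X$ with $d\le n$, the scheme $F_1(X)$ has the expected
dimension.
\end{conj}

\begin{ques}[Beheshti--Starr {\cite[Question~1.3]{B05}}, for lines]
\label{ques:BS}
For smooth $X$ with $d\ge n$, is $\dim F_1(X)\le n-3$?
\end{ques}

The conjecture was established for $d\le8$ by Beheshti \cite{B06,B14}
and for $n\ge2d-4$ by Beheshti--Riedl \cite{BR}. Landsberg--Tommasi
\cite{LT} proposed that a hypersurface with too many lines should have
a singular point on the cone of lines through a given point, and
reduced this to the nonvanishing of a product of Chern classes.
Yu recently settled Conjecture~\ref{conj:DJD} and
Question~\ref{ques:BS} in full. Our purpose is to give a simpler proof
of that result.

\begin{thm}[Yu {\cite[Theorem~1.3]{Yu}}]\label{thm:main}
Suppose that $X$ is smooth.
\begin{enumerate}[(i)]
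\item For $d\le n$, the scheme $F_1(X)$ is nonempty and of pure
dimension $2n-d-3$.
\item For $d\ge n+1$, no component of $F_1(X)$ has dimension greater
than $n-3$.
\end{enumerate}
\end{thm}

As in \cite{Yu}, the theorem follows from a bound involving the variety
swept out by a family of lines. We prove this bound for hypersurfaces
that may be singular. For smooth $X$ the hypothesis below is automatic,
and the statement is \cite[Theorem~1.4]{Yu}.

\begin{thm}\label{thm:swept}
Let $S$ be an $m$-dimensional closed subvariety of $F_1(X)$ whose lines
sweep out a variety $Y$ of dimension $y$. Suppose that, for some point
of $Y$, all lines of $S$ through that point are disjoint from
$\Sing X$. Then
\[
 m\le\max\{2y-d-1,\,n-3\}.
\]
\end{thm}

\begin{cor}\label{cor:singular}
Let $S\subset F_1(X)$ be a closed subvariety with $\dim S\ge n-2$,
sweeping out a variety $Y$ of codimension $c$ in $X$. If $d+2c\ge n$,
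then every point of $Y$ lies on a line of $S$ that meets $\Sing X$.
\end{cor}

The cases $d\ge n$ and $d+c\ge n$ contain Conjectures~1.1 and~1.3 of
\cite{LT}, respectively. These concern singular hypersurfaces and are
not treated in \cite{Yu}. For smooth $X$ and $d\ge n-2$ the corollary
forces $Y=X$. This is Debarre's covering conjecture, first proved in
\cite[Corollary~5.2]{Yu}.

Following Yu, we consider the degree $b$ of the Gauss map of $Y$ on a
general line of $S$, and show that $d-1\le b\le2y-m-2$ when $m\ge n-2$.
The difficulty lies in the lower bound, and this is where our argument
differs. Inside the cone of lines through a general point of $Y$, we
use $n-1-y$ polars of $X$ to cut out a curve $\Gamma$ along which the
Gauss map of $X$ is a linear projection of the Gauss map of $Y$.
The first map has degree $(d-1)\deg\Gamma$ on $\Gamma$. The second has
degree at most $b\deg\Gamma$, because $\Gamma$ lies on the cone.
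Hence $d-1\le b$.

We prove the upper bound in \S\ref{sec:line} and the two estimates on
$\Gamma$ in \S\ref{sec:curve}. The results above are deduced in
\S\ref{sec:proof}, and \S\ref{sec:comparison} explains what is shared
with earlier work. Apart from elementary facts on dimension and
rational maps, we use only generic smoothness and the numerical
divisor group of a ruled surface.

\section{The Gauss Map along a General Line}\label{sec:line}
In this section we fix notation for degrees and write down the tangent
spaces of a swept variety along one of its lines.

Let $\varphi$ be a rational map from a projective variety to $\PP^N$,
and let $\Gamma$ be a curve meeting its domain. Then $\varphi$ induces
a morphism on the normalization $B$ of $\Gamma$. We write
$\deg_\Gamma\varphi$ for the degree of the pullback of $\calO(1)$ to
$B$. If this morphism is given, on a dense open set, by $N+1$ global
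sections of a line bundle $L$ on $B$, then
\begin{equation}\label{eq:degree}
 \deg_\Gamma\varphi\le\deg L,\quad
 \text{with equality if the sections have no common zero.}
\end{equation}
Indeed, the difference is the degree of their common zero divisor.

Let $\PP^n$ be the space of one-dimensional subspaces of $V=\CC^{n+1}$.
For a closed subvariety $Y\subset\PP^n$ of dimension $y$ and a point
$p$ of its smooth locus $Y_{\sm}$, let $\hT_pY\subset V$ be the tangent
space to the affine cone of $Y$ at a vector representing $p$.
The \emph{Gauss map}, in Pl\"ucker coordinates, is
\[
 \gamma_Y\colon Y_{\sm}\longrightarrow\PP(\Lambda^{y+1}V),\qquad
 p\longmapsto\Lambda^{y+1}\hT_pY.
\]

For a closed subvariety $S\subset\Gr(2,V)$ of dimension $m$, put
\[
 W=\{(\ell,p)\in S\times\PP^n:p\in\ell\}.
\]
This is a $\PP^1$-bundle over $S$, hence a projective variety of
dimension $m+1$. The second projection $e$ maps it onto the variety
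swept out by $S$. The next lemma is \cite[Proposition~2.1]{Yu}, for
which we give a direct proof.

\begin{lem}\label{lem:line}
Let $Y=e(W)$ and $y=\dim Y$. Every line $\ell$ in some dense open subset
$S^\circ\subset S$ meets $Y_{\sm}$ and satisfies
\[
 \deg_\ell\gamma_Y\le2y-m-2.
\]
\end{lem}
\begin{proof}
Generic smoothness \cite[Lemma~III.10.5]{Hartshorne} provides a dense
open set $\Omega\subset W$, lying over $S_{\sm}$ and over $Y_{\sm}$, on
which $e\colon W\to Y$ has surjective differential. Let $S^\circ$ be
its image in $S$, which is open.

Fix $\ell=\PP(A)$ in $S^\circ$, and regard $T_\ell S$ as an
$m$-dimensional subspace of $\Hom(A,V/A)$. A tangent vector to $W$ at
$(\ell,[a])$ consists of an element $\sigma\in T_\ell S$ and a
displacement of $a$, taken modulo $\CC a$, that is congruent to
$\sigma(a)$ modulo $A$. Therefore
\begin{equation}\label{eq:tangent}
 \hT_{[a]}Y/A=\{\sigma(a):\sigma\in T_\ell S\}
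\end{equation}
whenever $(\ell,[a])\in\Omega$, and so for all but finitely many
$[a]\in\ell$. This space has dimension $y-1$.

Choose two distinct such points $[a_0]$ and $[a_1]$. The kernel of
evaluation at $a_1$ on $T_\ell S$ has dimension $t=m-y+1$. Let
$\sigma_1,\dots,\sigma_t$ be a basis of it. The vectors
$\sigma_1(a_0),\dots,\sigma_t(a_0)$ are independent, since a linear map
on $A$ that kills $a_0$ and $a_1$ is zero. Complete them to a basis
$\sigma_1(a_0),\dots,\sigma_{y-1}(a_0)$ of $\hT_{[a_0]}Y/A$, with all
$\sigma_i\in T_\ell S$. For $a\in A$ put
\[
 \omega(a)=a_0\wedge a_1\wedge
 \sigma_1(a_0)\wedge\dots\wedge\sigma_t(a_0)\wedge
 \sigma_{t+1}(a)\wedge\dots\wedge\sigma_{y-1}(a)\in\Lambda^{y+1}V.
\]
The factor $a_0\wedge a_1$ makes this well defined. It is homogeneous
of degree $y-1-t=2y-m-2$ in $a$, and $\omega(a_0)\ne0$.
For $a=\lambda a_0+\mu a_1$ and $i\le t$ we have
$\sigma_i(a)=\lambda\sigma_i(a_0)$. So for general $a$ all the factors
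lie in $\hT_{[a]}Y$ by \eqref{eq:tangent}, and
$\gamma_Y([a])=[\omega(a)]$. Now apply \eqref{eq:degree}.
\end{proof}

\section{The Gauss Map along a Polar Curve}\label{sec:curve}
We construct curves on which $\gamma_Y$ has large degree, and then
bound its degree from above on any curve lying in a cone.

\subsection{Curves Cut Out by Polars}
For $p\in X\setminus\Sing X$, the tangent hyperplane is
$\hT_pX=\ker dF_p$. It contains a given vector $v\in V$ exactly when
the \emph{polar} $\partial_vF$, the derivative of $F$ in the direction
$v$, vanishes at $p$.

\begin{lem}\label{lem:polar}
Let $C\subset Y\subset X$ be closed subvarieties with $\dim Y=y$,
$\dim C\ge n-y$ and $C\cap\Sing X=\emptyset$. Through every point
$z\in C\cap Y_{\sm}$ there is a curve $\Gamma\subset C$ with
\[
 (d-1)\deg\Gamma\le\deg_\Gamma\gamma_Y.
\]
\end{lem}
\begin{proof}
Put $c=n-1-y$ and choose vectors $v_1,\dots,v_c$ such that
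\[
 \hT_zX=\hT_zY\oplus\langle v_1,\dots,v_c\rangle.
\]
The $c$ polars $\partial_{v_i}F$ vanish at $z$, and $\dim C\ge c+1$.
Their common zero set in $C$ thus has positive dimension at $z$, and
contains a curve $\Gamma$ through $z$.

For every $p\in\Gamma\cap Y_{\sm}$, the hyperplane $\hT_pX$ contains
$\hT_pY$ and $v_1,\dots,v_c$. The $v_i$ are independent modulo $\hT_pY$
at $p=z$, hence on a dense open subset of $\Gamma$. On this subset
$\hT_pX=\hT_pY\oplus\langle v_1,\dots,v_c\rangle$. Under the
identification $\PP(\Lambda^nV)=\PP(V^\vee)$, this says that
\begin{equation}\label{eq:projection}
 [dF_p]=\gamma_Y(p)\wedge v_1\wedge\dots\wedge v_c.
\end{equation}
The coordinates of the right side are fixed linear combinations of
those of $\gamma_Y$. By \eqref{eq:degree}, it defines a map of degree at
most $\deg_\Gamma\gamma_Y$ on $\Gamma$. The coordinates of the left side
are forms of degree $d-1$ with no common zero on $\Gamma$, so the same
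map has degree $(d-1)\deg\Gamma$.
\end{proof}

\subsection{Curves on a Cone}
We write $\overline{xp}$ for the line joining two distinct points.

\begin{lem}\label{lem:cone}
Let $Y\subset\PP^n$ be a closed subvariety, let $x\in Y_{\sm}$, and let
$\Gamma\subset Y$ be a curve meeting $Y_{\sm}$. Suppose that
$\overline{xp}\subset Y$ for all $p\in\Gamma\setminus\{x\}$.
Then, for all but finitely many such $p$,
\[
 \deg_\Gamma\gamma_Y\le\deg\Gamma\cdot\deg_{\overline{xp}}\gamma_Y.
\]
\end{lem}
\begin{proof}
Let $\nu\colon B\to\Gamma$ be the normalization. The line joining $x$
to $\nu(u)$ defines a rational map $B\dashrightarrow\Gr(2,V)$, which
extends to a morphism $u\mapsto\ell_u$. By continuity, every $\ell_u$
lies in $Y$ and contains $x$ and $\nu(u)$. Thus
\[
 R=\{(u,q)\in B\times\PP^n:q\in\ell_u\}
\]
is a $\PP^1$-bundle over $B$ with a projection $f\colon R\to Y$, fibers
$R_u\cong\ell_u$, and two sections: $E=B\times\{x\}$ and the graph $G$
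of $\nu$. A section and a fiber generate the divisors on a ruled
surface up to numerical equivalence
\cite[Proposition~V.2.3]{Hartshorne}, so $G\equiv E+kR_u$ for some
integer $k$. The degrees of $f^*\calO(1)$ on $G$, $E$ and $R_u$ are
$\deg\Gamma$, $0$ and $1$. Hence
\begin{equation}\label{eq:ruled}
 G\equiv E+(\deg\Gamma)R_u.
\end{equation}

Since $R$ is a smooth surface, the morphism $\gamma_Y\circ f$ on
$f^{-1}(Y_{\sm})$ extends to the complement of a finite set
$J\subset R\setminus f^{-1}(Y_{\sm})$. It is then given by sections of
a line bundle $L$ on $R$ with no common zero outside $J$.
As $x\in Y_{\sm}$, the curve $E$ avoids $J$ and is mapped to the point
$\gamma_Y(x)$, so $L\cdot E=0$. If $R_u$ avoids $J$, then
\eqref{eq:degree} and \eqref{eq:ruled} give
\[
 \deg_\Gamma\gamma_Y\le L\cdot G=\deg\Gamma\cdot(L\cdot R_u)
 =\deg\Gamma\cdot\deg_{\ell_u}\gamma_Y.\qedhere
\]
\end{proof}

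\section{The Dimension Bounds}\label{sec:proof}
We now combine the three lemmas on the cone of lines through a general
point of the swept variety.

\begin{proof}[Proof of Theorem~\ref{thm:swept}]
We may suppose that $m\ge n-2$. Let $Y'$ be the union of the lines of
$S$ that meet $\Sing X$. It is closed because the projections of $W$
are proper, and $Y'\ne Y$ by hypothesis. Since $W$ is irreducible, we
can choose $(\ell,x)\in W$ with $x\in Y_{\sm}\setminus Y'$ and with
$\ell$ in the open set $S^\circ$ of Lemma~\ref{lem:line}.

Identify $e^{-1}(x)$ with the set of lines of $S$ through $x$, and let
$T$ be a component of it containing $\ell$. The theorem on fiber
dimension gives $\dim T\ge m+1-y$. The lines of $T$ sweep out a closed
subvariety $C\subset Y$ that is disjoint from $\Sing X$. Two of them
meet only at $x$, so
\[
 \dim C=\dim T+1\ge m+2-y\ge n-y.
\]

Choose $z\in\ell\cap Y_{\sm}$ with $z\ne x$, and let $\Gamma\subset C$
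be a curve through $z$ given by Lemma~\ref{lem:polar}.
For every $p\in\Gamma\setminus\{x\}$ the line $\overline{xp}$ belongs
to $S$. It belongs to $S^\circ$ for $p=z$, and hence for general
$p\in\Gamma$. For such a general point, Lemmas~\ref{lem:polar},
\ref{lem:cone} and~\ref{lem:line} give in turn
\[
 d-1\ \le\ \frac{\deg_\Gamma\gamma_Y}{\deg\Gamma}
 \ \le\ \deg_{\overline{xp}}\gamma_Y\ \le\ 2y-m-2.
\]
Thus $m\le2y-d-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:swept} to each reduced component of $F_1(X)$.
Since $y\le n-1$, its dimension is at most $\max\{2n-d-3,\,n-3\}$.
For $d\ge n+1$ this is (ii). For $d\le n$ the maximum is $2n-d-3$.
No component has smaller dimension, because $F_1(X)$ is locally defined
by $d+1$ equations in a variety of dimension $2n-2$.

The existence of a line for $d\le n$ is classical \cite{BVV}, and it
also follows from the bound just proved. Let $P$ be the projective
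space of forms of degree $d$. The pairs consisting of a hypersurface
and a line on it form a projective bundle $I$ over $\Gr(2,V)$, with
$\dim I=\dim P+2n-d-3$. The Fermat hypersurface is smooth and contains
the line of points $[\lambda:\zeta\lambda:\mu:\zeta\mu:0:\dots:0]$,
where $\zeta^d=-1$. So $I\to P$ has a nonempty fiber of dimension
$2n-d-3$. Its image is therefore a closed set of dimension at least
$\dim P$, and equals $P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:singular}]
Here $2y-d-1=2n-3-(d+2c)\le n-3$. If the conclusion failed at some
point of $Y$, Theorem~\ref{thm:swept} would give $\dim S\le n-3$.
\end{proof}

\begin{rmk}
The standard example \cite{Debarre03} shows why the argument stops at
$m=n-3$. For $n\ge4$ and $\zeta^d=-1$, the hyperplane $z_1=\zeta z_0$
cuts the Fermat hypersurface in a cone $Y$, whose rulings form a family
of dimension $n-3$ in every degree. For this family $C$ is a single
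line and $c=1$, so there is no room for a curve after imposing one
polar.
\end{rmk}

\begin{rmk}
The proofs are unchanged over any algebraically closed field of
characteristic zero, which is the setting of \cite{LT}.
In Theorem~\ref{thm:swept}, the characteristic is used only for the
generic smoothness of $e$.
\end{rmk}

\section{Comparison with Earlier Proofs}\label{sec:comparison}
We indicate where the ingredients come from and which steps of
\cite{Yu} are no longer needed.

\subsection{Yu's Proof}
The plan of bounding $b=\deg_\ell\gamma_Y$ from both sides is due to Yu.
So are the two bounds themselves, and the use of the gradient of $F$
on a cone whose vertex is a smooth point of $Y$. In \cite{Yu}, the
number $b$ appears as the degree of the rank $n-y$ tautological
quotient bundle on the Nash modification of $Y$.

The lower bound is obtained there on a birational model of the whole
cone, whose dimension is arbitrary. The gradient makes a top Chern
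class vanish. Schubert calculus and Kleiman transversality on singular
cycles \cite[\S3]{Yu}, together with a comparison of Weil and Cartier
divisors on a normalized graph closure \cite[\S4]{Yu}, show that this
class would be nonzero if $b<d-1$.

Our new step is Lemma~\ref{lem:polar}. The identity
\eqref{eq:projection} takes the place of the Chern-class argument.
It also reduces the problem to one curve, so the divisor comparison is
needed only on a smooth ruled surface, where it becomes
Lemma~\ref{lem:cone}. Neither the Nash modification nor the graph
closure has to be constructed.

\subsection{Polars and Ruled Surfaces}
When $C=Y$ is a linear space, $\gamma_Y$ is constant, and
Lemma~\ref{lem:polar} says that a smooth hypersurface of degree at
least two contains no linear space of dimension at least $n/2$
(see \cite[Corollary~6.26]{EH}). The lemma is modeled on the classical
proof of this fact, which intersects the derivatives of $F$ in the
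normal directions. The relation \eqref{eq:ruled} is the usual
computation on a ruled surface with a contracted section, familiar from
bend-and-break and from unsplit families of rational curves
\cite[\S\S II.4--II.5]{Kollar}.

Landsberg--Tommasi observed that, for $m\ge n-2$, the cone of lines has
dimension at least the number of equations needed to detect a singular
point on it \cite[\S3]{LT}. In the case where their construction yields
a single vector bundle, they impose all but one of these equations,
pass to a curve, and finish on a ruled surface \cite[\S5]{LT}. This is
the closest precedent we know for our reduction. Their equations come
from normal forms that vary with the line, and the curve is produced by
positivity of a top Chern class. Ours are polars with respect to fixed
vectors, chosen so that they vanish at a prescribed point, and the
curve exists by a dimension count.

\end{document}
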